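\documentclass{lmcs}

\usepackage{hyperref}
\usepackage{proof,amsmath,amssymb,stmaryrd}

\newcommand{\m}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\MTL}{\mathbf{MTL}}
\newcommand{\BL}{\mathbf{BL}}
\newcommand{\Luk}{\mbox{\bf \L}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\HFL}{\mathbf{HFL}_{\mathbf e}}
\newcommand{\Arch}{\mathsf{Arch}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Ded}{\mathsf{Ded}}
\newcommand{\IDF}{\mathbf{I\Delta}_0(F)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rel}{\mathrel{N}}
\newcommand{\Seq}{\Rightarrow}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\val}[1]{\|#1\|}
\newcommand{\lft}{\,\mathsf{l}}
\newcommand{\rgt}{\,\mathsf{r}}

\begin{document}

\title[Takeuti's conjecture for fuzzy logics]{Takeuti's conjecture and conservativity for higher order fuzzy logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emph{Takeuti's conjecture} asserts that cut is admissible in higher order logic. Lahav and Avron proved it for second order G\"odel logic. We prove it at all orders for every extension of the commutative single-conclusion hypersequent calculus by analytic structural rules. This covers the calculi for uninorm logic, $\MTL$ and G\"odel logic.

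For {\L}ukasiewicz logic, product logic and H\'ajek's basic logic $\BL$, we show that even the usual corollary of cut elimination fails: the second order logic is not conservative over the first order one. More precisely, an axiomatic extension of $\BL$ has a conservative second order (or higher order) extension if and only if it is $n$-potent for some $n$. One explicit first order sentence witnesses all the failures. Its second order proof rests on suprema of definable sets, and its first order countermodel is built from Ajtai's model of bounded arithmetic in which the pigeonhole principle fails.
\end{abstract}

\maketitle

\section*{Introduction}

Two basic questions can be asked of any higher order logic. Is the cut rule admissible in it? Is it conservative over its first order part? A positive answer to the first normally yields one to the second. For classical logic the first question is Takeuti's conjecture \cite{Takeuti53}, confirmed by Tait, Takahashi and Prawitz \cite{Tait66,Takahashi67,Prawitz68}. We study both questions for fuzzy logics. Their higher order versions have been proposed as foundations for fuzzy mathematics \cite{BC05,Novak05}, but little is known of their proof theory.

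\subsection*{Earlier work}
Cut-free calculi for fuzzy logics use \emph{hypersequents} \cite{Avron91}. First order calculi exist for G\"odel logic \cite{BZ00} and for $\MTL$ \cite{BCM04}. At the propositional level there is a general theory: cut is admissible for every set of \emph{analytic} structural rules \cite{CGT08,CGT17}. Lahav and Avron called for a proof theory of higher order fuzzy logics and settled the first case, second order G\"odel logic \cite{LA15}. We know of no such theorem for another fuzzy logic or for a higher order.

Conservativity can also be proved semantically, by completing the chain of truth values while preserving the suprema and infima that exist. This works for $\MTL$ and for G\"odel logic. For {\L}ukasiewicz and product logic it does not, because a non-Archimedean chain has cuts that cannot be filled. H\'ajek, Paris and Shepherdson \cite{HPS00} used this to show that these logics are not \emph{supersound}: a provable sentence can be false in a structure where other formulas lack a truth value. Bianchi and Montagna \cite{BM09} showed that an axiomatic extension of $\BL$ is supersound exactly when it is $n$-potent for some $n$.

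These results block one proof of conservativity but do not decide the question. Higher order logic does not require all suprema, only the definable ones. Nor does Scarpellini's theorem \cite{Scarpellini62} decide it. That theorem shows that some tautologies of $[0,1]$-valued {\L}ukasiewicz logic have no first order proof, but it says nothing about their second order proofs.

\subsection*{Contents of this paper}
Our first result is Takeuti's conjecture for all analytic hypersequent calculi over the commutative full Lambek calculus, at every order (Theorem \ref{t-cut}). The proof follows the algebraic method of Maehara and Okada \cite{Maehara91,Okada02}, in the formulation of \cite{Terui18} by a syntactic frame and candidates that match formulas. We use the hypersequent frame of \cite{CGT17} and treat higher types as in \cite{Takahashi67,Prawitz68,Andrews71}. The point that makes these fit together is that a side hypersequent acts in the algebra as an idempotent below the unit.

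Our second result decides conservativity for all axiomatic extensions $\LL$ of $\BL$ (Theorem \ref{t-main}). The second order logic of $\LL$ is conservative over the first order one if and only if $\LL$ is $n$-potent for some $n$, and in that case so are the logics of all higher orders. The ``if'' direction is a consequence of known completions. The new part is ``only if.'' It applies to {\L}ukasiewicz logic, product logic and $\BL$ itself, and the proof extends to the cancellative logics $\mathbf{\Pi MTL}$ and $\mathbf{WCMTL}$.

The idea is as follows. Suppose that a predicate drops by a fixed amount at each step along a linear order, without collapsing. Since suprema of definable sets exist, the order must satisfy induction for definable sets. In second order logic this makes the order Dedekind-finite. In first order logic it does not, by Ajtai's theorem on the pigeonhole principle \cite{Ajtai94}.

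The resulting sentence $\Arch$ is true in all structures over all continuous t-norms, yet it is unprovable in first order {\L}ukasiewicz logic and in first order product logic. A simple unprovable standard tautology is known for $\BL$ \cite{HM08}. For {\L}ukasiewicz logic we have not seen an explicit one that avoids arithmetization.

\subsection*{Outline}
Section \ref{s-chains} collects the facts about chains that we need, and Section \ref{s-logic} defines the higher order logics. Section \ref{s-cut} proves cut elimination and can be read independently of the later sections. Section \ref{s-second} introduces $\Arch$ and proves it in second order logic. Section \ref{s-first} constructs its countermodel and concludes the classification.

\begin{rem}
By cut elimination we mean that every derivable hypersequent has a cut-free derivation. We do not study reduction procedures. The hypersequent calculi have no extensionality axioms.
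\end{rem}

\section{Chains and their completions}\label{s-chains}

An \emph{$\MTL$-chain} is a totally ordered commutative monoid $\m A$ with greatest element $1$ (the unit), least element $0$, and a residuum: $x\cdot y\leq z$ iff $x\leq y\to z$. We put $\neg x:=x\to 0$. It is a \emph{$\BL$-chain} if $x\cdot(x\to y)=x\wedge y$ always holds.

A \emph{logic} $\LL$ will be an axiomatic extension of $\MTL$ \cite{EG01,Hajek98}. Its variety $\mc V(\LL)$ is generated by its chains, called \emph{$\LL$-chains}. The logic is \emph{$n$-potent} if $x^n=x^{n+1}$ holds in $\mc V(\LL)$.

Here are two families of $\BL$-chains. Let $G$ be a nontrivial ordered abelian group. Let $k,l$ range over its nonnegative elements, and write $l\dot{-}k:=\max(l-k,0)$.
\begin{itemize}
\item The \emph{product chain} $\m P(G)$ consists of formal powers $a^k$ and a least element $0$. Here $a^k\leq a^l$ iff $k\geq l$, and
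$$a^k\cdot a^l=a^{k+l},\qquad a^k\to a^l=a^{l\dot{-}k},\qquad a^k\to 0=0.$$
\item The \emph{Chang chain} $\m C(G)$ consists of the same powers $a^k$ and, below all of them, their negations $\neg a^k$ in the reverse order. Here
$$a^k\cdot\neg a^l=\neg a^{l\dot{-}k},\qquad \neg a^k\cdot\neg a^l=0,\qquad x\to y=\neg(x\cdot\neg y),$$
with $0=\neg a^0$ and $\neg\neg x=x$.
\end{itemize}
The failure of an equation in one of these chains is an existential statement about $G$. All nontrivial ordered abelian groups satisfy the same existential sentences \cite{GK63}. Hence $\m P(G)$ lies in every variety containing $\m P(\Z)$, and likewise for $\m C$.

General $\BL$-chains are described by the following theorem \cite{AM03}.

\begin{thm}\label{t-sum}
The nontrivial $\BL$-chains are exactly the ordinal sums of nontrivial totally ordered Wajsberg hoops in which there is a first summand and it is bounded. Each summand is the negative cone of an ordered abelian group, or an interval $[-u,0]$ of such a cone with truncated addition.
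\end{thm}

The summands share the element $1$. A summand with $1$ removed will be called a \emph{block}. If $x$ lies in an earlier block than $y$, then $x<y$ and $x\cdot y=y\to x=x$.

The next two lemmas are essentially known (see \cite{BM09}). We include the short proofs.

\begin{lem}\label{l-completion}
Let $\LL$ be an $n$-potent extension of $\BL$. Every $\LL$-chain $\m A$ is a subalgebra of a complete $\LL$-chain $\overline{\m A}$ in which all suprema and infima of $\m A$ are preserved.
\end{lem}

\begin{proof}
We may assume that $\m A$ is nontrivial. By $n$-potency each summand is an interval $[-u,0]$ in which $nx\leq -u$ for all $x<0$. So all blocks are finite.

A \emph{gap} is a partition of $A$ into a nonempty lower set $D$ with no maximum and a nonempty upper set with no minimum. The MacNeille completion $\overline A$ of the order adds one point in each gap, and it preserves existing suprema and infima. No gap splits a block. We make each new point a block of its own and obtain a $\BL$-chain $\overline{\m A}$ with subalgebra $\m A$.

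Every finite subset of $\overline A$ lies in a finite subalgebra $\m B$ consisting of $1$, the first block and finitely many other blocks. Let $c_1<\dots<c_m$ be the new points of $\m B$, and let $D_1\subsetneq\dots\subsetneq D_m$ be their lower sets. Each $D_j$ contains infinitely many blocks above any of its elements. Choose a block in $D_j$ that lies above $B\cap D_j$ and, if $j>1$, outside $D_{j-1}$. Sending $c_j$ to the least element of this block, which is idempotent, and fixing the old elements embeds $\m B$ into $\m A$. So $\overline{\m A}$ satisfies every equation of $\m A$.
\end{proof}

\begin{lem}\label{l-dichotomy}
If an extension $\LL$ of $\BL$ is not $n$-potent for any $n$, then $\mc V(\LL)$ contains $\m P(\Z)$ or $\m C(\Z)$.
\end{lem}

\begin{proof}
An ultraproduct of counterexamples to $n$-potency is an $\LL$-chain with an element $a$ such that $1>a>a^2>\cdots$. In the summand containing $a$, these powers are the multiples of $a$, and they never reach a truncation point. If this summand is not the first one, then $\{a^k\}_k\cup\{0\}$ is a subalgebra isomorphic to $\m P(\Z)$. If it is the first one, then $\neg a^k<a^l$ for all $k,l$, because $a^{k+l}>0$. In that case $\{a^k,\neg a^k\}_k$ is a subalgebra isomorphic to $\m C(\Z)$.
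\end{proof}

\section{Higher order fuzzy logics}\label{s-logic}

\subsection{Language}
\emph{Types} $\sigma$ and \emph{predicate types} $\pi$ are given by
$$\sigma ::= \iota \mid \pi,\qquad \pi ::= o\mid \sigma\to\pi.$$
The terms of type $\iota$ are the first order terms over a countable signature. The terms of predicate types are simply typed $\lambda$-terms, identified up to $\beta\eta$-conversion. \emph{Formulas} are the terms of type $o$.

The logical constants are $1,0,\top,\bot$, the binary connectives $\cdot,\to,\wedge,\vee$, and the quantifiers $\forall_\sigma,\exists_\sigma$ of type $(\sigma\to o)\to o$. Here $\sigma$ ranges over a fixed set $\mc T$ of types with $\iota\in\mc T$. We write $\forall x.\varphi$ for $\forall_\sigma(\lambda x.\varphi)$. A formula is \emph{first order} if it is built from atoms $p(\vec t\,)$, with all $t_i$ of type $\iota$, by the propositional constants, the connectives and the quantifiers over $\iota$. In extensions of $\MTL$ we identify $\top,\bot$ with $1,0$.

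\subsection{Hilbert systems}
Given a logic $\LL$, the system $\LL^{\mc T}$ has modus ponens and generalization as rules. Its axioms are all instances of the axioms of $\LL$ and, for $x$ of a type in $\mc T$ and not free in $\chi$,
$$
\begin{array}{ll}
(\forall x.\varphi)\to\varphi[s/x], & \forall x(\chi\to\varphi)\to(\chi\to\forall x.\varphi),\\
\varphi[s/x]\to\exists x.\varphi, & \forall x(\varphi\to\chi)\to((\exists x.\varphi)\to\chi),\\
& \forall x(\chi\vee\varphi)\to\chi\vee\forall x.\varphi.
\end{array}
$$
Since $s$ may be any $\lambda$-term, comprehension is built in. We write $\LL^\omega$ when $\mc T$ contains all types, and $\LL^2$ when $\mc T=\{\iota,\iota\to o\}$. Thus $\LL^2$ is \emph{monadic} second order logic. Restriction to first order formulas gives the usual predicate calculus $\LL\forall$.

A first order structure over a chain $\m A$ interprets predicates by $\m A$-valued functions, and $\forall,\exists$ by infima and suprema. It is \emph{safe} if every formula has a value under every assignment. It is \emph{witnessed} if, in addition, these infima and suprema are always attained. We use the standard completeness theorem \cite{Hajek98,EG01,CH10}.

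\begin{thm}\label{t-complete}
Let $T$ be a theory in a countable, possibly many-sorted, first order language. A sentence is derivable from $T$ in $\LL\forall$ iff it has value $1$ in every safe model of $T$ over an $\LL$-chain.
\end{thm}

A \emph{Henkin structure} is a structure over a chain $\m A$, with domain $M$, together with a nonempty set $\mc D\subseteq A^M$ over which the set variables range. We require that every monadic second order formula with parameters has a value, and that every function $M\to A$ defined by such a formula belongs to $\mc D$. The following consequence of Theorem \ref{t-complete} is verified in Appendix \ref{a-henkin}.

\begin{prop}\label{p-henkin}
A monadic second order sentence that has value $1$ in all Henkin structures over $\LL$-chains is provable in $\LL^2$.
\end{prop}

\section{Cut elimination for analytic hypersequent calculi}\label{s-cut}

\subsection{The calculi}
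A \emph{sequent} is an expression $\Gamma\Seq\Pi$, where $\Gamma$ is a finite multiset of formulas and the \emph{stoup} $\Pi$ contains at most one formula. A \emph{hypersequent} is a finite multiset $S_1\mid\cdots\mid S_n$ of sequents. The calculus $\HFL^{\mc T}$ has the external rules
$$\infer[(\mathsf{ew})]{G\mid S}{G}\qquad\qquad\infer[(\mathsf{ec})]{G\mid S}{G\mid S\mid S}$$
and the rules of Figure \ref{f-rules}. In each rule of the figure, an arbitrary side hypersequent $G$ is to be added to the conclusion and to all premises. The variable $y$ must not be free in the conclusion, including $G$.

\begin{figure}
$$
\begin{array}{ll}
\infer[(\mathsf{id})]{\varphi\Seq\varphi}{} &
\infer[(\mathsf{cut})]{\Gamma,\Delta\Seq\Pi}{\Gamma\Seq\varphi & \varphi,\Delta\Seq\Pi}\\[.8em]
\infer[(1\lft)]{1,\Gamma\Seq\Pi}{\Gamma\Seq\Pi}\qquad\infer[(1\rgt)]{\Seq 1}{} &
\infer[(0\lft)]{0\Seq}{}\qquad\infer[(0\rgt)]{\Gamma\Seq 0}{\Gamma\Seq}\\[.8em]
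\infer[(\bot\lft)]{\bot,\Gamma\Seq\Pi}{} & \infer[(\top\rgt)]{\Gamma\Seq\top}{}\\[.8em]
\infer[(\cdot\lft)]{\varphi\cdot\psi,\Gamma\Seq\Pi}{\varphi,\psi,\Gamma\Seq\Pi} &
\infer[(\cdot\rgt)]{\Gamma,\Delta\Seq\varphi\cdot\psi}{\Gamma\Seq\varphi & \Delta\Seq\psi}\\[.8em]
\infer[(\to\lft)]{\varphi\to\psi,\Gamma,\Delta\Seq\Pi}{\Gamma\Seq\varphi & \psi,\Delta\Seq\Pi} &
\infer[(\to\rgt)]{\Gamma\Seq\varphi\to\psi}{\varphi,\Gamma\Seq\psi}\\[.8em]
\infer[(\wedge\lft)]{\varphi_1\wedge\varphi_2,\Gamma\Seq\Pi}{\varphi_i,\Gamma\Seq\Pi} &
\infer[(\wedge\rgt)]{\Gamma\Seq\varphi_1\wedge\varphi_2}{\Gamma\Seq\varphi_1 & \Gamma\Seq\varphi_2}\\[.8em]
\infer[(\vee\lft)]{\varphi_1\vee\varphi_2,\Gamma\Seq\Pi}{\varphi_1,\Gamma\Seq\Pi & \varphi_2,\Gamma\Seq\Pi} &
\infer[(\vee\rgt)]{\Gamma\Seq\varphi_1\vee\varphi_2}{\Gamma\Seq\varphi_i}\\[.8em]
\infer[(\forall\lft)]{\forall_\sigma t,\Gamma\Seq\Pi}{ts,\Gamma\Seq\Pi} &
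\infer[(\forall\rgt)]{\Gamma\Seq\forall_\sigma t}{\Gamma\Seq ty}\\[.8em]
\infer[(\exists\lft)]{\exists_\sigma t,\Gamma\Seq\Pi}{ty,\Gamma\Seq\Pi} &
\infer[(\exists\rgt)]{\Gamma\Seq\exists_\sigma t}{\Gamma\Seq ts}
\end{array}
$$
\caption{Rules of $\HFL^{\mc T}$, with side hypersequents omitted}\label{f-rules}
\end{figure}

A \emph{structural rule} is a schema
$$\infer{G\mid C_1\mid\cdots\mid C_n}{G\mid B_1 & \cdots & G\mid B_m}$$
in which each $B_i$ and $C_j$ has multiset variables on the left, and a stoup variable or nothing on the right. It is \emph{analytic} \cite{CGT08,CGT17} if the following conditions hold.
\begin{itemize}
\item \emph{Linearity}: no variable occurs twice in $C_1\mid\cdots\mid C_n$.
\item \emph{Inclusion}: every variable of a $B_i$ occurs in some $C_j$.
\item \emph{Coupling}: if $C_j$ has a stoup variable $\Pi$, then its left side contains a distinguished variable $\Sigma_\Pi$. Every $B_i$ that contains $\Pi$ or $\Sigma_\Pi$ has $\Pi$ on the right and exactly one occurrence of $\Sigma_\Pi$ on the left.
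\end{itemize}
Weakening and contraction are analytic, and so is Avron's communication rule
$$\infer[(\mathsf{com}).]{G\mid\Gamma_2,\Sigma_1\Seq\Pi_1\mid\Gamma_1,\Sigma_2\Seq\Pi_2}{G\mid\Gamma_1,\Sigma_1\Seq\Pi_1 & G\mid\Gamma_2,\Sigma_2\Seq\Pi_2}$$
The rule $(\mathsf{com})$ alone gives the calculus for uninorm logic. Adding weakening gives the one for $\MTL$, and adding contraction as well gives the one for G\"odel logic.

For the rest of this section we fix $\mc T$ and a set $\mc R$ of analytic rules. We write $\vdash^{cf}$ for cut-free derivability in $\HFL^{\mc T}+\mc R$.

\subsection{A syntactic frame}
Let $W$ be the set of pairs $(H;\Gamma)$, where $H$ is a possibly empty hypersequent and $\Gamma$ is a multiset of formulas. It is a commutative monoid under componentwise union $\circ$, with unit $\varepsilon$. Let $W'$ be the set of pairs $(H;\Delta\Seq\Pi)$, and define
$$(H;\Gamma)\Rel(H';\Delta\Seq\Pi)\quad\Longleftrightarrow\quad\vdash^{cf}H\mid H'\mid\Gamma,\Delta\Seq\Pi.$$
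For $X\subseteq W$, let $X^\rhd$ be the set of elements of $W'$ related to all of $X$. Define $Z^\lhd\subseteq W$ dually for $Z\subseteq W'$, and put $\gamma(X):=X^{\rhd\lhd}$. We drop the braces around singletons.

For all $w\in W$ and $z\in W'$ there is a $z'\in W'$ such that $w\circ w'\Rel z$ iff $w'\Rel z'$. So this is a residuated frame \cite{GJ13}. Consequently the $\gamma$-closed sets form a complete commutative residuated lattice $\m W^+$, in which meets are intersections and
$$\bigvee_iX_i=\gamma\Bigl(\bigcup_iX_i\Bigr),\qquad X\cdot Y=\gamma(X\circ Y),\qquad X\to Y=\{w:X\circ w\subseteq Y\},\qquad 1=\gamma(\varepsilon).$$
Moreover $\gamma(X)\cdot\gamma(Y)=\gamma(X\circ Y)$ for arbitrary $X,Y\subseteq W$. We put $0:=z_0^\lhd$, where $z_0:=(\emptyset;\;\Seq\;)$.

We identify a formula $\varphi$ with $(\emptyset;\varphi)\in W$, and write $\varphi^\lhd$ for $(\emptyset;\;\Seq\varphi)^\lhd$. A closed set $X$ \emph{matches} $\varphi$ if $\varphi\in X\subseteq\varphi^\lhd$. By $(\mathsf{id})$, the set $\gamma(\varphi)$ matches $\varphi$.

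\subsection{Candidates at all types}
We define sets $D_\sigma$, and for each $d\in D_\sigma$ a term $|d|$ of type $\sigma$.
\begin{itemize}
\item $D_\iota$ is the set of terms of type $\iota$, and $|t|:=t$.
\item $D_o$ consists of the pairs $(\varphi,X)$ such that $X$ matches $\varphi$.
\item $D_{\sigma\to\pi}$ consists of the pairs $(t,f)$ such that $t$ has type $\sigma\to\pi$, $f:D_\sigma\to D_\pi$, and $|f(d)|=t|d|$ for all $d$.
\end{itemize}
In the last two cases $|d|$ is the first component of $d$. Every term $t$ equals $|d_t|$ for some $d_t$. Indeed, take $d_t:=t$ at type $\iota$, $d_t:=(t,\gamma(t))$ at type $o$, and $d_t:=(t,\,d\mapsto d_{t|d|})$ at arrow types.

\begin{lem}\label{l-match}
The elements $1,0,\top,\bot$ of $\m W^+$ match the corresponding formulas. If $X$ matches $\varphi$ and $Y$ matches $\psi$, then $X\star Y$ matches $\varphi\star\psi$ for each binary connective $\star$. If $(t,f)\in D_{\sigma\to o}$ with $\sigma\in\mc T$, and $X_d$ is the second component of $f(d)$, then $\bigwedge_dX_d$ matches $\forall_\sigma t$ and $\bigvee_dX_d$ matches $\exists_\sigma t$.
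\end{lem}

\begin{proof}
We use $(\mathsf{ew})$ freely to give premises the same side hypersequent.

\smallskip\noindent
(1) Constants. The claims are immediate from $(1\lft)$, $(1\rgt)$, $(0\lft)$, $(0\rgt)$, $(\top\rgt)$ and $(\bot\lft)$.

\smallskip\noindent
(2) Product. We have $(\emptyset;\varphi,\psi)\in X\circ Y$, so $\varphi\cdot\psi\in\gamma(X\circ Y)$ by $(\cdot\lft)$. Also $X\circ Y\subseteq(\varphi\cdot\psi)^\lhd$ by $(\cdot\rgt)$, and the right side is closed.

\smallskip\noindent
(3) Implication. Let $(H;\Gamma)\in X$ and $(H';\Delta\Seq\Pi)\in Y^\rhd$. Then $\vdash^{cf}H\mid\Gamma\Seq\varphi$ and $\vdash^{cf}H'\mid\psi,\Delta\Seq\Pi$. By $(\to\lft)$, the element $(H;\Gamma,\varphi\to\psi)$ is related to $(H';\Delta\Seq\Pi)$. So it lies in $Y$, which shows $\varphi\to\psi\in X\to Y$. If $w\in X\to Y$, then $\varphi\circ w\in Y\subseteq\psi^\lhd$. So $w\in(\varphi\to\psi)^\lhd$ by $(\to\rgt)$.

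\smallskip\noindent
(4) Universal quantifier. Each $X_d$ contains $t|d|$, and hence contains $\forall_\sigma t$ by $(\forall\lft)$. Let $(H;\Gamma)\in\bigcap_dX_d$, and choose $y$ not free in $H,\Gamma,t$. Since $X_{d_y}\subseteq(ty)^\lhd$, we have $\vdash^{cf}H\mid\Gamma\Seq ty$. Now apply $(\forall\rgt)$.

\smallskip\noindent
(5) Existential quantifier. Let $(H;\Delta\Seq\Pi)\in(\bigcup_dX_d)^\rhd$, and choose $y$ not free in $H,\Delta,\Pi,t$. Since $ty\in X_{d_y}$, we have $\vdash^{cf}H\mid ty,\Delta\Seq\Pi$. By $(\exists\lft)$ we conclude $\exists_\sigma t\in\bigvee_dX_d$. By $(\exists\rgt)$, each $X_d$ is included in $(\exists_\sigma t)^\lhd$, and so is their join.

\smallskip\noindent
(6) The cases of $\wedge$ and $\vee$ are like (4) and (5), with the two-premise rules in place of the eigenvariable rules.
\end{proof}

By the lemma, each logical constant $c$ determines an element $\den c$ with $|\den c|=c$ that acts on second components as the corresponding operation of $\m W^+$. A nonlogical constant $c$ of predicate type is interpreted by $d_c$.

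A \emph{valuation} $v$ sends each variable of type $\sigma$ to an element of $D_\sigma$. Write $t^v$ for the result of substituting $|v(x)|$ for each free variable $x$ of $t$. We define $\den t_v$ by recursion, so that $|\den t_v|=t^v$. At type $\iota$ let $\den t_v:=t^v$. At predicate types let
$$\den x_v:=v(x),\qquad \den{ts}_v:=f(\den s_v)\ \mbox{ where }\den t_v=(t^v,f),$$
$$\den{\lambda x.t}_v:=\bigl((\lambda x.t)^v,\ d\mapsto\den t_{v[d/x]}\bigr).$$
An induction on $t$ gives $\den{t[s/x]}_v=\den t_{v[\den s_v/x]}$. It follows that $\den t_v$ is invariant under $\beta\eta$-conversion.

For a formula $\varphi$, let $\val\varphi_v\in\m W^+$ be the second component of $\den\varphi_v$. For an antecedent $\Gamma$, let $\val\Gamma_v$ be the product of the values of its members. The empty stoup has value $0$.

\subsection{Soundness}
A \emph{test} of a sequent $\varphi_1,\dots,\varphi_m\Seq\Pi$ under $v$ is a hypersequent
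$$H_1\mid\cdots\mid H_m\mid H\mid\Gamma_1,\dots,\Gamma_m,\Delta\Seq\Pi'$$
such that $(H_i;\Gamma_i)\in\val{\varphi_i}_v$ for each $i$, and $z=(H;\Delta\Seq\Pi')$ satisfies the following: $z\in\val\psi_v^\rhd$ if $\Pi=\{\psi\}$, and $z=z_0$ if $\Pi$ is empty. A test of a hypersequent is the union of one test for each of its components. A hypersequent is \emph{valid} if all its tests, under all valuations, are cut-free derivable.

\begin{lem}\label{l-side}
Let $K$ be a hypersequent and $k:=\gamma((K;\emptyset))$. Then $k\leq 1$ and $k\cdot k=k$. Moreover, $\vdash^{cf}K\mid T$ holds for all tests $T$ of $\Gamma\Seq\Pi$ under $v$ if and only if $k\cdot\val\Gamma_v\leq\val\Pi_v$.
\end{lem}

\begin{proof}
We have $k\leq 1$ by $(\mathsf{ew})$. By $(\mathsf{ew})$ and $(\mathsf{ec})$, the elements $(K;\emptyset)$ and $(K\mid K;\emptyset)$ are related to the same members of $W'$. So $k\cdot k=k$.

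The set $k\cdot\val\Gamma_v$ is the closure of $(K;\emptyset)\circ\val{\varphi_1}_v\circ\cdots\circ\val{\varphi_m}_v$. The set $\val\Pi_v$ is $Z^\lhd$, where $Z$ is the set of $z$ allowed in a test. This gives the equivalence.
\end{proof}

\begin{lem}\label{l-sound}
Every hypersequent derivable in $\HFL^{\mc T}+\mc R$ is valid.
\end{lem}

\begin{proof}
We show that each rule preserves validity.

\smallskip\noindent
(1) External rules. A test of $G\mid S$ contains a test of $G$, which settles $(\mathsf{ew})$. For $(\mathsf{ec})$, use the same test for both copies of $S$ and then contract.

\smallskip\noindent
(2) Rules of Figure \ref{f-rules} without eigenvariables. Fix $v$ and a test $K$ of the side hypersequent $G$. By Lemma \ref{l-side}, it suffices to derive the inequality $k\cdot\val\Gamma_v\leq\val\Pi_v$ for the conclusion from those for the premises. These are the usual laws of residuated lattices. The axioms use $k\leq 1$. The rules $(\mathsf{cut})$, $(\cdot\rgt)$ and $(\to\lft)$ use $k=k\cdot k$. For instance, for $(\mathsf{cut})$ we have
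$$k\cdot\val\Gamma_v\cdot\val\Delta_v=k\cdot(k\cdot\val\Gamma_v)\cdot\val\Delta_v\leq k\cdot\val\varphi_v\cdot\val\Delta_v\leq\val\Pi_v.$$
For $(\forall\lft)$ and $(\exists\rgt)$, note that $\den s_v$ is among the elements of $D_\sigma$ over which the meet or join is taken.

\smallskip\noindent
(3) Rules $(\forall\rgt)$ and $(\exists\lft)$. Fix $v$ and $K$ as before. Since $y$ is not free in $G$, the hypersequent $K$ is a test of $G$ under $v[d/y]$ for every $d\in D_\sigma$. For $(\forall\rgt)$ we get $k\cdot\val\Gamma_v\leq\val{ty}_{v[d/y]}$ for all $d$, and we take the meet. For $(\exists\lft)$ we take the join, using that product distributes over joins.

\smallskip\noindent
(4) A rule in $\mc R$. Consider an instance with valid premises, and a test $T$ of its conclusion. Let $K$ be the part of $T$ that tests $G$. By linearity, $T$ makes exactly one choice for each variable of the rule. For a multiset variable $\Gamma$, it chooses an element of $\val\varphi_v$ for each formula $\varphi$ in the instance of $\Gamma$. Let $(H_\Gamma;\Gamma^*)$ be the product of these elements in $W$. For a stoup variable $\Pi$, it chooses some $(H_\Pi;\Delta_\Pi\Seq\Pi^*)\in W'$. Let $H$ be the union of all $H_\Gamma$ and $H_\Pi$.

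Form a new instance of the rule by
$$G:=K\mid H,\qquad \Pi:=\Pi^*,\qquad \Sigma_\Pi:=\Sigma_\Pi^*,\Delta_\Pi,\qquad \Gamma:=\Gamma^*\ \mbox{ for the other multiset variables.}$$
Its conclusion is $T$.

Now test the $i$th premise of the old instance by using $K$ for $G$ and repeating the above choices at every occurrence of a variable. This is possible by inclusion. By coupling, $\Delta_\Pi$ enters the main component of this test once if $\Sigma_\Pi$ occurs in $B_i$, and not at all otherwise. So that component is the new instance of $B_i$. The remaining components come from $K$ and from copies of parts of $H$. The test is cut-free derivable by validity. Hence so is the $i$th new premise, by $(\mathsf{ew})$ and $(\mathsf{ec})$. Applying the rule gives $\vdash^{cf}T$.
\end{proof}

\begin{thm}[Takeuti's conjecture for hypersequents]\label{t-cut}
For every set $\mc T\ni\iota$ of types and every set $\mc R$ of analytic rules, each hypersequent derivable in $\HFL^{\mc T}+\mc R$ has a cut-free derivation.
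\end{thm}

\begin{proof}
Let $v(x):=d_x$ for all $x$. Then $\val\varphi_v$ matches $\varphi$ for every formula $\varphi$. That is, $(\emptyset;\varphi)\in\val\varphi_v$ and $(\emptyset;\;\Seq\varphi)\in\val\varphi_v^\rhd$. So every hypersequent is a test of itself under $v$, and Lemma \ref{l-sound} applies.
\end{proof}

A cut-free derivation of a first order hypersequent contains only first order formulas. Hence:

\begin{cor}
$\HFL^{\mc T}+\mc R$ is conservative over its first order subcalculus.
\end{cor}

\section{A second order proof of an Archimedean principle}\label{s-second}

We now work with $\MTL$-chains and aim at the failure of conservativity. The first step is to recover classical logic inside a Henkin structure.

\subsection{Rounding}
Call a value, or a predicate, \emph{crisp} if it only takes values in $\{0,1\}$. Define
$$\mathsf g(x):=x^4\vee(\neg x)^2,\qquad x^\circ:=\neg\bigl((\neg(x^2))^2\bigr).$$
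We use the same notation for formulas.

\begin{lem}\label{l-round}
In every $\MTL$-chain, if $x$ is crisp, then $\mathsf g(x)=1$ and $x^\circ=x$. If $\mathsf g(x)\neq 0$, then $x^\circ$ is crisp.
\end{lem}

\begin{proof}
The first claim is a direct computation. Suppose that $x^4\neq 0$. Then $x^2\not\leq\neg(x^2)$, so $\neg(x^2)\leq x^2$. Hence $(\neg(x^2))^2\leq\neg(x^2)\cdot x^2=0$, and $x^\circ=1$. Suppose that $(\neg x)^2\neq 0$. Then $\neg x\not\leq x$, so $x\leq\neg x$. Hence $x^2=0$ and $x^\circ=0$.
\end{proof}

Fix binary predicate symbols $\preceq$ and $R$. Let $\theta$ be a classical monadic second order formula in these symbols, written with $\neg,\wedge,\exists$ only. Its translation $\theta^*$ replaces each atom $\alpha$ by $\alpha^\circ$, commutes with $\neg$, $\wedge$ and $\exists x$, and satisfies
$$(\exists X.\theta)^*:=\exists X.\,\bigl(\forall z.\,\mathsf g(X(z))\bigr)\wedge\theta^*.$$

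\begin{lem}\label{l-classical}
Consider a Henkin structure, with domain $M$ and set domain $\mc D$, in which $\preceq^\circ$ and $R^\circ$ are crisp. Let $\mc S$ consist of the subsets of $M$ whose characteristic functions belong to $\mc D$, and let $\mc M^\circ:=(M,\mc S,\preceq^\circ,R^\circ)$. Then the value of $\theta^*$, for a sentence $\theta$, is the classical truth value of $\theta$ in $\mc M^\circ$. Moreover, $\mc M^\circ$ satisfies classical monadic comprehension with parameters.
\end{lem}

\begin{proof}
Call $U\in\mc D$ \emph{good} if $U^\circ$ is crisp. Since $U^\circ\in\mc D$, a good $U$ determines a member of $\mc S$. By Lemma \ref{l-round}, each member of $\mc S$ is determined by its own characteristic function.

We claim that, under every assignment of good elements to the set variables, the value of $\theta^*$ is the truth value of $\theta$ under the corresponding assignment in $\mc M^\circ$. The proof is by induction on $\theta$, and only the case of $\exists X.\theta$ needs comment.

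If $\theta$ holds for some member of $\mc S$, then its characteristic function gives both conjuncts the value $1$. Suppose that $\theta$ holds for no member of $\mc S$, and let $U\in\mc D$. Either the first conjunct has value $0$ at $U$, or $U$ is good by Lemma \ref{l-round}. In the latter case the second conjunct has value $0$. So the supremum is $0$.

Comprehension follows from the claim, because the function defined by $\theta^*$ belongs to $\mc D$.
\end{proof}

\subsection{The sentence}
Write $x\approx y$ for $x\preceq y\wedge y\preceq x$. Let $\Ded$ be the conjunction of the following classical first order sentences.
\begin{enumerate}
\item $\preceq$ is transitive, and $\forall xy.\,x\preceq y\vee y\preceq x$.
\item $\forall x\exists y.\,R(x,y)$.
\item $\forall xyx'y'.\,R(x,y)\wedge R(x',y')\to(x\approx x'\leftrightarrow y\approx y')$.
\item $\exists z\forall xy.\,R(x,y)\to y\not\approx z$.
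\end{enumerate}
Modulo $\approx$, it says that $\preceq$ is a linear order and that $R$ is an injective function which is not onto.

Take unary predicate symbols $P,Q$ and a nullary one $q$. Let $x\prec y$ abbreviate $\neg\bigl((y\preceq x)^\circ\bigr)$, and define
$$
\begin{array}{lll}
\Inf & := & \bigl(\forall xy.\,\mathsf g(x\preceq y)\wedge\mathsf g(R(x,y))\bigr)\wedge\Ded^*,\\
\eta & := & \forall xy.\,x\prec y\to\bigl((P(y)\to P(x)\cdot q)\wedge(Q(x)\to Q(y)\cdot q)\bigr),\\
\beta & := & \forall x.\,P(x)\wedge Q(x),\\
\Arch & := & \Inf\to(\beta\cdot\eta\to\beta\cdot q).
\end{array}
$$
This is a first order sentence. To see its meaning, suppose that $\eta$ has value $1$. Then $P$ drops by the factor $q$ at each step up the order, and $Q$ does so at each step down. $\Arch$ says that if the order is infinite, then multiplication by $q$ cannot lower the common infimum $\beta$.

\subsection{Provability}
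The classical part of the proof is Dedekind's chain argument. We spell it out to show that comprehension suffices for it.

\begin{lem}\label{l-dedekind}
Let $(M,\mc S,\preceq,R)$ be a classical model of $\Ded$ and of monadic comprehension with parameters. Then some nonempty set in $\mc S$ has no least element or no greatest element.
\end{lem}

\begin{proof}
Pass to $M/{\approx}$, and take as sets the members of $\mc S$ that are closed under $\approx$. Comprehension is preserved. So we may assume that $\preceq$ is a linear order, and that $R$ is the graph of an injection $f$ that omits an element $e$.

Write $x\unlhd y$ if every set that contains $x$ and is closed under $f$ contains $y$. This relation is reflexive and transitive, and $x\unlhd f(x)$. By comprehension, $N_x:=\{y:x\unlhd y\}$ is a set. We need two facts.

\smallskip\noindent
(a) \emph{If $x\unlhd y$, then $y=x$ or $y=f(w)$ for some $w$ with $x\unlhd w$.} Indeed, the elements $y$ with this property form a set that contains $x$ and is closed under $f$.

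\smallskip\noindent
(b) \emph{If $e\unlhd x$, then $f(x)\unlhd x$ fails.} It fails for $x=e$ by (a), since $e$ is not a value of $f$. It remains to show that $f(f(x))\unlhd f(x)$ implies $f(x)\unlhd x$. By (a) and injectivity, the hypothesis gives $x=f(x)$ or $f(f(x))\unlhd x$. In both cases $f(x)\unlhd x$.

\smallskip
Suppose now that every nonempty set has a least and a greatest element. Let $t(x)$ be the greatest element of $N_x$. Let $y=t(x)$, with $e\unlhd x$, be the least element of the set $\{t(x'):e\unlhd x'\}$. Since $x\unlhd y\unlhd f(y)$, we have $N_{f(y)}\subseteq N_x$, and so $t(f(y))\preceq y$. Since $e\unlhd f(y)$, minimality gives $t(f(y))=y$. Thus $f(y)\unlhd y$, which contradicts (b).
\end{proof}

The fuzzy part of the proof needs one property of chains:
$$(\mathrm D)\qquad b\leq s\ \mbox{ and }\ s\cdot h\leq s\cdot a\quad\Longrightarrow\quad b\cdot h\leq b\cdot a.$$
It holds in $\BL$-chains, where $b=(s\to b)\cdot s$. It also holds in \emph{weakly cancellative} chains \cite{MNH06}, in which $s\cdot h=s\cdot a\neq 0$ implies $h=a$. There the hypothesis of (D) gives $h\leq a$ or $s\cdot h=0$, and either suffices. The chains of $\mathbf{WCMTL}$ and of $\mathbf{\Pi MTL}$ are weakly cancellative.

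\begin{thm}\label{t-provable}
If all $\LL$-chains satisfy $(\mathrm D)$, then $\LL^2\vdash\Arch$.
\end{thm}

\begin{proof}
By Proposition \ref{p-henkin}, it suffices to evaluate $\Arch$ in a Henkin structure over an $\LL$-chain. If $\Inf$ has value $0$, we are done. Otherwise $\preceq^\circ$ and $R^\circ$ are crisp by Lemma \ref{l-round}, and $\mc M^\circ$ is a model of $\Ded$ and comprehension by Lemma \ref{l-classical}. Let $a,b,h$ be the values of $q,\beta,\eta$. We show that $b\cdot h\leq b\cdot a$.

Take a nonempty $Z\in\mc S$ as in Lemma \ref{l-dedekind}, and suppose that it has no least element. The supremum
$$s:=\bigvee_{z\in Z}P(z)$$
exists, since it is the value of $\exists x.\,Z(x)\wedge P(x)$. For each $z\in Z$ there is a $z'\in Z$ with $z'\prec z$. By the definition of $\eta$,
$$P(z)\cdot h\leq P(z')\cdot a\leq s\cdot a.$$
So $h\to s\cdot a$ is an upper bound of all the $P(z)$, and therefore $s\cdot h\leq s\cdot a$. As $Z$ is nonempty, we have $b\leq s$. Now (D) gives $b\cdot h\leq b\cdot a$.

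If $Z$ has no greatest element, the same argument works with $Q$ in place of $P$.
\end{proof}

A structure over a complete chain becomes a Henkin structure if we take $\mc D=A^M$. So the proof also shows that $\Arch$ is true in every structure over every continuous t-norm.

\section{A first order countermodel}\label{s-first}

\subsection{Witnessed structures from bounded arithmetic}
Let $\IDF$ be arithmetic in the language $0,1,+,\times,\leq$ with an additional binary predicate $F$, and with induction for all bounded formulas. These may contain $F$ and parameters, and are called $\Delta_0(F)$ formulas. We use Ajtai's theorem \cite{Ajtai94}; see also \cite{Krajicek95}.

\begin{thm}\label{t-ajtai}
There are a model $M$ of $\IDF$ and an element $n\in M$ such that $F$ is the graph of an injection from $[0,n]$ into $[0,n-1]$.
\end{thm}

Fix such $M$ and $n$, and let $G$ be the ordered additive group whose nonnegative part is $M$.

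Say that a chain $\m A$ is \emph{presented in $M$} if there is a map from a $\Delta_0$ subset of $M^2$, the set of \emph{codes}, onto $A$, with two properties. First, the order of $\m A$ is a $\Delta_0$ relation on codes. Second, each operation of $\m A$ is computed on codes by a polynomially bounded $\Delta_0$ function. Both $\m P(G)$ and $\m C(G)$ are presented in $M$. To see this, code $a^k$ by $(1,k)$, $\neg a^k\in\m C(G)$ by $(0,k)$, and $0\in\m P(G)$ by $(0,0)$.

\begin{lem}\label{l-witness}
Let $\m A$ be presented in $M$. Consider a relational structure over $\m A$ with domain $[0,n]$. Suppose that each predicate is computed by a $\Delta_0(F)$ function into the codes, with range bounded in $M$. Then the structure is witnessed, and hence safe.
\end{lem}

\begin{proof}
We show by induction on $\varphi(\vec x)$ that its value exists and is computed by a $\Delta_0(F)$ function $c_\varphi$ on $[0,n]^{|\vec x|}$ with bounded range. For atoms this is the hypothesis.

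For a connective, compose with the function that computes the operation. The range stays bounded. The intermediate codes are bounded as well, so the composite is $\Delta_0(F)$.

For $\exists y.\psi(\vec x,y)$, fix $\vec x$ and consider the following statement about $j\leq n$:
\begin{quote}
there is a $y\leq j$ such that, for all $y'\leq j$, the element coded by $c_\psi(\vec x,y')$ is at most the element coded by $c_\psi(\vec x,y)$.
\end{quote}
It is a $\Delta_0(F)$ statement and holds for $j=0$. It passes from $j$ to $j+1$ because $\m A$ is a chain. By induction in $M$ it holds for $j=n$, so the supremum is attained. Define $c_{\exists y.\psi}(\vec x):=c_\psi(\vec x,y)$ for the least such $y$. This function is $\Delta_0(F)$ and has bounded range. The universal quantifier is dual.
\end{proof}

\begin{thm}\label{t-unprovable}
If $\mc V(\LL)$ contains $\m P(\Z)$ or $\m C(\Z)$, then $\Arch$ fails in a witnessed structure over an $\LL$-chain. In particular, $\LL\forall\not\vdash\Arch$.
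\end{thm}

\begin{proof}
Let $\m A$ be $\m P(G)$ or $\m C(G)$ accordingly. As noted in Section \ref{s-chains}, it is an $\LL$-chain. On the domain $[0,n]$, interpret $\preceq$ as the crisp order of $M$ and $R$ as the crisp relation $F$. Put
$$q:=a^1,\qquad P(x):=a^x,\qquad Q(x):=a^{n-x}.$$
These powers are formal, so no exponentiation in $M$ is involved. The structure is witnessed by Lemma \ref{l-witness}.

The sentence $\Inf$ has value $1$, because $F$ is an injection that omits $n$. If $x<y$, then $a^y\leq a^{x+1}$ and $a^{n-x}\leq a^{n-y+1}$. So $\eta$ has value $1$. Finally, $\beta$ has value $a^n$. Therefore $\Arch$ has value $a^n\to a^{n+1}=a^1<1$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{t-main}
For an axiomatic extension $\LL$ of $\BL$, the following are equivalent.
\begin{enumerate}
\item $\LL$ is $n$-potent for some $n$.
\item $\LL\forall$ proves every sentence that is true in all structures over complete $\LL$-chains.
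\item $\LL^\omega$ is conservative over $\LL\forall$.
\item $\LL^2$ is conservative over $\LL\forall$.
\item $\LL\forall\vdash\Arch$.
\end{enumerate}
\end{thm}

\begin{proof}
((1) $\Rightarrow$ (2)) By Theorem \ref{t-complete}, an unprovable sentence fails in a safe structure over an $\LL$-chain $\m A$. By Lemma \ref{l-completion}, all values stay the same when we regard this structure as one over $\overline{\m A}$.

\smallskip\noindent
((2) $\Rightarrow$ (3)) Take a structure over a complete $\LL$-chain $\m A$. Interpret the type $o$ by $A$ and arrow types by full function spaces. All theorems of $\LL^\omega$ then have value $1$, and first order formulas keep their values.

\smallskip\noindent
((3) $\Rightarrow$ (4)) $\LL^2$ is a subsystem of $\LL^\omega$.

\smallskip\noindent
((4) $\Rightarrow$ (5)) By Theorem \ref{t-provable}, since $\BL$-chains satisfy (D).

\smallskip\noindent
((5) $\Rightarrow$ (1)) By Lemma \ref{l-dichotomy} and Theorem \ref{t-unprovable}.
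\end{proof}

The varieties of $\mathbf{\Pi MTL}$ and $\mathbf{WCMTL}$ contain $\m P(\Z)$. So Theorems \ref{t-provable} and \ref{t-unprovable} apply to these logics too.

\begin{cor}\label{c-fail}
Let $\LL$ be {\L}ukasiewicz logic, product logic, $\BL$, $\mathbf{\Pi MTL}$ or $\mathbf{WCMTL}$. Then $\LL^2$ is not conservative over $\LL\forall$. Hence no calculus for $\LL^2$ has a cut elimination theorem that reduces proofs of first order sentences to proofs in a calculus sound for $\LL\forall$.
\end{cor}

\begin{rem}
The failure persists in richer languages. Adding the projection $\triangle$ or crisp equality does not affect the countermodel, since both are $\Delta_0$.

The same holds for the logic $\Luk\mathbf{\Pi}$, on which the Fuzzy Class Theory of \cite{BC05} is based. Take the unit interval of the field of fractions of $M$. It is an $\Luk\mathbf{\Pi}$-chain, because every ordered field embeds into a field elementarily equivalent to $\mathbb R$. It is presented in $M$, with numerator and denominator as code. Interpret $\preceq$ and $R$ as before, and put
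$$q:=\frac{n}{n+1},\qquad P(x):=1-\frac{x}{n+1},\qquad Q(x):=P(n-x).$$
With the {\L}ukasiewicz connectives, $\Inf$ and $\eta$ have value $1$, while $\beta$ has value $1/(n+1)$ and $\beta\cdot q$ has value $0$. So $\Arch$ fails in a witnessed structure. Since Fuzzy Class Theory includes $\Luk^2$, it proves $\Arch$. It is therefore not conservative over first order $\Luk\mathbf{\Pi}$.
\end{rem}

\section{Conclusion}

We have shown that Takeuti's conjecture holds at all orders for every analytic hypersequent calculus over $\HFL$ (Theorem \ref{t-cut}). For extensions of $\BL$, we have shown that second order logic is conservative exactly when the chains can be completed within the variety, that is, in the $n$-potent case (Theorem \ref{t-main}). The lack of completions for {\L}ukasiewicz and product logic thus reflects a real difference in first order theorems.

Two questions remain open. First, we do not know whether conditions (2) and (4) of Theorem \ref{t-main} are equivalent for every axiomatic extension of $\MTL$. Second, we have separated only the first order from the second. It is natural to ask whether each further order proves new first order theorems of {\L}ukasiewicz logic.

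\appendix

\section{Proof of Proposition \ref{p-henkin}}\label{a-henkin}

Regard monadic second order formulas as two-sorted first order formulas, reading $X(t)$ as $t\in X$. For each such formula $\varphi(x,\vec z,\vec Z)$, add a set-valued function symbol $c_\varphi$. Let $T$ consist of the universal closures of the formulas
$$x\in c_\varphi(\vec z,\vec Z)\leftrightarrow\varphi(x,\vec z,\vec Z).$$

A safe model of $T$ gives a Henkin structure, in which $\mc D$ consists of the membership functions of the elements of the set sort. Monadic second order formulas have the same values in the two structures, since set variables occur only in membership atoms. So a sentence with value $1$ in all Henkin structures over $\LL$-chains is derivable from $T$, by Theorem \ref{t-complete}.

Now translate set terms into $\lambda$-terms by
$$X^\dagger:=X,\qquad c_\varphi(\vec t,\vec S)^\dagger:=\lambda x.\,\varphi(x,\vec t,\vec S^{\,\dagger}),$$
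and translate $t\in S$ as $S^\dagger t$. This translation commutes with substitution and fixes formulas without the new symbols. It sends logical axioms and rules to axioms and rules of $\LL^2$. It sends each member of $T$ to the universal closure of a formula $\psi\leftrightarrow\psi$. Hence it turns the derivation from $T$ into a derivation in $\LL^2$.

\end{document}
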